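\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate, hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\Omega}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The maximal directional Hilbert transform]{A short proof of the sharp $L^2$ bound for the maximal directional Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Pramanik proved by polynomial partitioning that the maximal Hilbert transform along $N$ directions on an $m$-dimensional algebraic variety has $L^2$ norm $O(N^{\frac{m-1}{2m}+\epsilon})$. We give a two-page proof that also removes the $\epsilon$ when $m \geq 2$. For each fixed function we measure distances between directions by the corresponding Hilbert transforms, count separated directions by slicing with one random hyperplane, and sum over scales. The only inputs from algebraic geometry are B\'ezout's inequality and the Milnor--Thom bound. For arbitrary direction sets even these are unnecessary.
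\end{abstract}

\maketitle

\section{Introduction}

\noindent The Hilbert transform along a single direction is an isometry of $L^2$. This note concerns the cost of letting the direction vary from point to point within a finite set.
\vskip0.1in
\noindent For $v \in \R^n$ and a finite nonempty \emph{direction set} $\om \subset \R^n$, write
\[
H_v f(x) := \mathrm{p.v.}\, \frac{1}{\pi} \int_{\R} f(x - t\inn{v,1}) \, \frac{dt}{t},
\qquad
H_\om f(x) := \max_{v \in \om} |H_v f(x)|,
\]
where $x \in \R^{n+1}$. The operator $H_\om$ is the \emph{maximal directional Hilbert transform}, and $\norm{H_\om}_{2\to2}$ denotes its norm on $L^2(\R^{n+1})$. Bounding the maximum by a square sum gives
\begin{equation} \label{trivial}
\norm{H_\om}_{2\to2} \leq \sqrt{N}, \qquad N = \#\om,
\end{equation}
while $\norm{H_\om}_{2\to2} \geq c\sqrt{\log N}$ for every $\om$ \cite{Kar, LMP}. One would like to know the largest possible norm for a given $N$, and how much smaller it becomes when $\om$ lies on a variety. Jongchon Kim and Pramanik \cite{KP} answered both questions up to a factor $N^\epsilon$. We prove their results by a much shorter argument, which does not lose this factor.

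\subsection{Main results}
As in \cite{KP}, constants may depend on $n$.

\subsubsection{Arbitrary direction sets}

\begin{theorem} \label{thm:general}
Let $n \geq 2$. Every set $\om \subset \R^n$ of $N$ points satisfies
\[
\norm{H_\om}_{2\to2} \leq C_n N^{\frac{n-1}{2n}}.
\]
\end{theorem}

\noindent \emph{Remarks:}
\begin{enumerate}[1.]
\item With an extra factor $C_\epsilon N^\epsilon$, this is \cite[Theorem 1.1]{KP}. For $n=2$, the loss was reduced to an iterated logarithm in \cite[Theorem 3.5]{KP}.
\item Put $U_M = \{1/M, 2/M, \dots, 1\}$. Joonil Kim \cite{Kim} proved a matching lower bound for the grid $\om = U_M^n$, so only the constant can be improved.
\end{enumerate}

\subsubsection{Direction sets on varieties}
By a variety we mean the common zero set $V \subset \C^n$ of a family of polynomials. Its degree is the sum of the degrees of its irreducible components. Let $\mathcal V(m,n,d)$ be the class of varieties in $\C^n$, the empty one included, with $\dim V \leq m$ and $\deg V \leq d$. Write $V(\R) = V \cap \R^n$ and
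\[
\Phi_1(N) := \log_2(2N), \qquad \Phi_m(N) := N^{\frac{m-1}{2m}} \quad \text{for } m \geq 2.
\]

\begin{theorem} \label{thm:variety}
Let $n, d \geq 1$, $0 \leq m \leq n$ and $V \in \mathcal V(m,n,d)$. Every set $\om \subset V(\R)$ of $N$ points satisfies
\[
\norm{H_\om}_{2\to2} \leq
\begin{cases}
\sqrt d & \text{if } m = 0, \\
C_n \, d^{\frac{n}{2m}} \, \Phi_m(N) & \text{if } 1 \leq m \leq n.
\end{cases}
\]
\end{theorem}

\noindent \emph{Remarks:}
\begin{enumerate}[1.]
\item This contains the main theorem of Kim and Pramanik \cite[Theorem 1.2]{KP}, where the two bounds are $d$ and $A_\epsilon(m,d) N^{\frac{m-1}{2m}+\epsilon}$. Theorem \ref{thm:general} is the case $V = \C^n$, $d=1$.
\item The growth in $N$ is optimal for each $m \geq 1$, by the lower bounds of \cite{Kim} applied to $U_M^m \times \{0\}$. For hypersurfaces we improve the power of $d$ in Theorem \ref{thm:hyper}.
\item Components of every dimension must be counted in the degree, as they implicitly are in the proof in \cite{KP}. Otherwise any finite set could be added to $V$ at no cost.
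\end{enumerate}

\subsubsection{A chaining principle}
From now on we fix $f \in L^2(\R^{n+1})$ with $\norm{f}_2 = 1$. No constant will depend on $f$. Define
\begin{equation} \label{def-rho}
\rho(v,w) := \tfrac14 \norm{H_v f - H_w f}_2^2, \qquad v, w \in \R^n.
\end{equation}
A finite set $X \subset \R^n$ is \emph{$\delta$-separated} if $\rho(v,w) \geq \delta$ for all distinct $v, w \in X$. The following statement turns the estimation of $H_\om f$ into a counting problem.

\begin{theorem} \label{thm:chain}
Let $\om \subset \R^n$ have $N$ points, let $m \geq 1$ be an integer, and let $K \geq 1$. Suppose that for every $0 < \delta \leq 1$, each $\delta$-separated subset of $\om$ has at most $K\delta^{-m}$ points. Then
\[
\norm{H_\om f}_2 \leq 28 \, K^{\frac{1}{2m}} \, \Phi_m(N).
\]
\end{theorem}

\subsection{Literature review}
A bound $O(\log N)$ for directions on a curve that crosses each hyperplane boundedly often goes back to Christ, Duoandikoetxea and Rubio de Francia \cite{CDR}. Joonil Kim \cite{Kim} proved Theorem \ref{thm:general} for products of $n$ sets of equal size, using square functions and the Fourier support of $H_v - H_w$. Kim and Pramanik \cite{KP} developed this into an almost-orthogonality principle and combined it with the polynomial partitioning theorems of \cite{GK, MP}. Partitioning remains the basic tool in higher dimensions; see the survey \cite{DP1}. The recent paper \cite{DP2}, which treats maximal averages and general singular integrals along algebraic curves of directions and in $\R^3$, quotes the estimates of \cite{KP} with their losses. We know of no other proof of \cite[Theorem 1.2]{KP}, and of no earlier removal of the loss.
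\vskip0.1in
\noindent The ideas used below have several sources. Comparing a direction with a nearby one through a square function, and halving the direction set repeatedly, both occur in \cite{Kim, KP}. Theorem \ref{thm:chain} is an instance of the chaining method of Kolmogorov and Dudley \cite{Dud}. The function $\rho$ is a continuous form of the crossing distance of Chazelle and Welzl \cite{CW}. Their packing lemma, generalized by Haussler \cite{Hau}, is the model for Proposition \ref{prop:packing}, whose statement we do not regard as new. Matou\v{s}ek \cite{Mat} combined packing with chaining to obtain the same exponent $\frac{n-1}{2n}$ for the discrepancy of half-spaces. Finally, bounding Euclidean covering numbers by counting components of affine sections is an idea of Vitushkin; see \cite{YC}, and the inductive version of Zhang and Kileel \cite{ZK}. None of these results is assumed here. Our contribution is to bring this circle of ideas to $H_\om$, with a direct proof of the packing bound on varieties.

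\subsection{Overview of the proof}
The decomposition of $\om$ in \cite{KP} has to serve all functions at once, so its cells must be such that almost every hyperplane meets few of them. This is what calls for polynomial partitioning. We let the decomposition depend on $f$. Then only the average over hyperplanes, weighted by $|\widehat f|^2$, matters, and maximal separated subsets of $\om$ are good enough.
\vskip0.1in
\noindent Indeed, $\rho(v,w)$ is the probability that a hyperplane drawn with this weight passes between $v$ and $w$. Given a $\delta$-separated set in $V(\R)$, we attach to all but boundedly many of its points a short path in $V(\R)$. A random hyperplane meets a proportion $\delta/3$ of these paths, and the points where it does so are still $\delta/3$-separated. Each dimension therefore costs a factor $O(1/\delta)$, which gives the hypothesis of Theorem \ref{thm:chain}.

\subsection{Layout of the paper}
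Theorem \ref{thm:chain} is proved in section \ref{sec:chain}, and Theorems \ref{thm:general} and \ref{thm:variety} in section \ref{sec:variety}. Section \ref{sec:hyper} is a further application and plays no part in those proofs.

\section{The chaining principle: Proof of Theorem \ref{thm:chain}} \label{sec:chain}

\begin{proof}
If $N \leq K$, the claim follows from \eqref{trivial}, since $\sqrt N \leq K^{\frac1{2m}} N^{\frac{m-1}{2m}}$. Otherwise choose $k \geq 1$ with $2^{k-1} K < N \leq 2^k K$. Set $\om_k = \om$, and for $j = k-1, \dots, 0$ let $\om_j$ be a maximal $2^{-j/m}$-separated subset of $\om_{j+1}$. Then $\#\om_j \leq 2^j K$ for $0 \leq j \leq k$.
\vskip0.1in
\noindent Fix $j<k$. By maximality, each $v \in \om_{j+1}$ has a neighbour $v' \in \om_j$ with $\rho(v,v') < 2^{-j/m}$. We have the pointwise inequality
\[
H_{\om_{j+1}} f \leq H_{\om_j} f + \Bigl( \sum_{v \in \om_{j+1}} |H_v f - H_{v'} f|^2 \Bigr)^{1/2}.
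\]
By \eqref{def-rho}, the last term has $L^2$ norm at most $(2^{j+1} K \cdot 4 \cdot 2^{-j/m})^{1/2}$. Summing in $j$ and applying \eqref{trivial} to $\om_0$, we obtain
\[
\norm{H_\om f}_2 \leq \sqrt K + \sqrt{8K} \sum_{j=0}^{k-1} 2^{j\frac{m-1}{2m}} \leq 4\sqrt K \sum_{j=0}^{k-1} 2^{j\frac{m-1}{2m}}.
\]
For $m = 1$ the sum equals $k \leq \log_2(2N)$. For $m \geq 2$ it is geometric with ratio at least $2^{1/4}$. It is then at most $7$ times its last term, hence at most $7(N/K)^{\frac{m-1}{2m}}$.
\end{proof}

\section{Separated sets in varieties: Proof of Theorems \ref{thm:general} and \ref{thm:variety}} \label{sec:variety}

\subsection{Ingredients of the proof}

\subsubsection{The distance $\rho$}
For $\xi \in \R^{n+1}$ put $P_\xi(y) := \xi \cdot \inn{y,1}$. We write $Z(P)$ and $Z_\C(P)$ for the zero sets of a polynomial $P$ in $\R^n$ and $\C^n$. With the unitary Fourier transform, $d\mu := |\widehat f(\xi)|^2 \, d\xi$ is a probability measure. For $z \in \C^n$, the set $\{\xi : P_\xi(z) = 0\}$ is a linear subspace of $\R^{n+1}$ that omits $(0,\dots,0,1)$. Hence
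\begin{equation} \label{null}
\text{for each fixed } z \in \C^n, \quad P_\xi(z) \neq 0 \ \text{ for $\mu$-almost every } \xi.
\end{equation}
The multiplier of $H_v$ is $-i \sgn P_\xi(v)$, so Plancherel's theorem and \eqref{null} give
\begin{equation} \label{crossing}
\rho(v,w) = \mu\{ \xi : P_\xi(v) P_\xi(w) < 0 \} = \frac12 \int |\sgn P_\xi(v) - \sgn P_\xi(w)| \, d\mu(\xi).
\end{equation}
The last expression shows that $\rho$ obeys the triangle inequality. By \eqref{null} and dominated convergence, it also shows that $\rho(v, \cdot)$ is continuous on $\R^n$.

\subsubsection{Slicing by a random hyperplane}

\begin{lem} \label{lem:slice}
Let $S \subset \R^n$ have at most $B$ path components, and let $X \subset S$ be $\delta$-separated, where $\delta>0$. Then for all $\xi$ in a set of positive $\mu$-measure, $S \cap Z(P_\xi)$ contains a $\delta/3$-separated set $Y$ with
\[
\#X \leq B + \frac{3}{\delta} \, \#Y.
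\]
\end{lem}

\begin{proof}
Discard each point of $X$ that is the only point of $X$ in its path component. The remaining set $X'$ satisfies $\#X \leq B + \#X'$. From each $v \in X'$, follow a path in $S$ to another point of $X$. Along this path $\rho(v,\cdot)$ moves continuously from $0$ to at least $\delta$. Stop at the first point $v^*$ with $\rho(v,v^*) = \delta/3$, and let $\Gamma_v$ be the part of the path traversed. Since $\rho(v,\cdot) \leq \delta/3$ on $\Gamma_v$, the triangle inequality gives
\begin{equation} \label{paths-apart}
\rho(y,y') \geq \delta/3 \quad \text{ whenever } y \in \Gamma_v, \ y' \in \Gamma_w, \ v \neq w.
\end{equation}
Let $X_\xi := \{ v \in X' : P_\xi(v) P_\xi(v^*) < 0 \}$. By \eqref{crossing},
\[
\int \#X_\xi \, d\mu(\xi) = \sum_{v \in X'} \rho(v,v^*) = \frac{\delta}{3} \, \#X',
\]
so $\#X_\xi \geq \frac\delta3 \#X'$ on a set of positive measure. Take $\xi$ in this set. For each $v \in X_\xi$, the function $P_\xi$ changes sign along $\Gamma_v$, and we choose one of its zeros there. By \eqref{paths-apart}, the chosen points are distinct and form the required set $Y$.
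\end{proof}

\subsubsection{Two classical facts}
Let $V \in \mathcal V(m,n,d)$.
\begin{enumerate}[(A)]
\item \emph{B\'ezout's inequality.} If $m = 0$, then $\#V \leq d$. If $m \geq 1$ and $L \subset \C^n$ is a hyperplane containing no irreducible component of $V$, then $V \cap L \in \mathcal V(m-1,n,d)$. See \cite[Theorem 1]{Hei} for the bound on the degree.
\item \emph{The Milnor--Thom bound.} The common zero set in $\R^n$ of real polynomials of degree at most $d$ has at most $d(2d-1)^{n-1} \leq (2d)^n$ connected components \cite[Theorem 2]{Mil}, and these are path connected \cite[sections 2.4--2.5]{BCR}. This applies to $V(\R)$, because $V$ is cut out by polynomials of degree at most $d$ \cite[Proposition 3]{Hei}, and one can take their real and imaginary parts.
\end{enumerate}

\subsection{Completion of the proof}

\begin{prop} \label{prop:packing}
Let $a_0 = 1$ and $a_m = 1 + 3^m a_{m-1}$. If $V \in \mathcal V(m,n,d)$, $0 < \delta \leq 1$, and $X \subset V(\R)$ is $\delta$-separated, then
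\[
\#X \leq a_m (2d)^n \delta^{-m}.
\]
\end{prop}

\begin{proof}
Put $B = (2d)^n$. We induct on $m$, the case $m = 0$ being contained in (A). Let $m \geq 1$. Applying \eqref{null} to one point of each irreducible component of $V$, we see from (A) that $V \cap Z_\C(P_\xi) \in \mathcal V(m-1,n,d)$ for $\mu$-almost every $\xi$. By (B), Lemma \ref{lem:slice} applies to $S = V(\R)$, and its conclusion holds for at least one such $\xi$. The induction hypothesis bounds the size of the resulting set $Y$, and so
\[
\#X \leq B + \frac3\delta \, a_{m-1} B \Bigl( \frac3\delta \Bigr)^{m-1} \leq a_m B \delta^{-m}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:variety}]
If $m = 0$, then $N \leq d$ and we use \eqref{trivial}. If $m \geq 1$, Proposition \ref{prop:packing} verifies the hypothesis of Theorem \ref{thm:chain} with $K = a_m (2d)^n$. This number does not depend on $f$, so taking the supremum over $\norm{f}_2 = 1$ proves Theorem \ref{thm:variety}. Choosing $V = \C^n$ gives Theorem \ref{thm:general}.
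\end{proof}

\noindent \emph{Remark:} When $V = \C^n$, every nonempty set $S$ arising in the induction is an affine subspace of $\R^n$, and one may take $B=1$. Thus Theorem \ref{thm:general} needs neither (A) nor (B).

\section{An application: Improved estimates on hypersurfaces} \label{sec:hyper}

\noindent Kim and Pramanik also asked how the constant in their theorem depends on the degree. For hypersurfaces, Lemma \ref{lem:slice} gives the following.

\begin{theorem} \label{thm:hyper}
Let $n \geq 2$ and $d \geq 1$, and let $Q \not\equiv 0$ be a real polynomial on $\R^n$ of degree at most $d$. Every set $\om \subset Z(Q)$ of $N$ points satisfies
\[
\norm{H_\om}_{2\to2} \leq C_n \, d^{\frac{1}{2(n-1)}} \, \Phi_{n-1}(N).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:chain}, it suffices to show that $\#X \leq C_n d \, \delta^{1-n}$ whenever $0<\delta\leq 1$ and $X \subset Z(Q)$ is $\delta$-separated. If $\delta > 1/d$, this follows from Proposition \ref{prop:packing} for $\C^n$, which gives $\#X \leq C_n\delta^{-n}$.
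\vskip0.1in
\noindent For the remaining range we prove the following by induction on $j$: if $A \subset \R^n$ is an affine subspace of dimension $j+1$ with $Q|_A \not\equiv 0$, and $\delta \leq 1/d$, then a $\delta$-separated subset of $S = A \cap Z(Q)$ has at most $c_j d \, \delta^{-j}$ points. The case $j = n-1$ is the one we need.
\vskip0.1in
\noindent For $j = 0$ we have $\#S \leq d$, so $c_0 = 1$ works. Let $j \geq 1$. By (B) applied within $A$, the set $S$ has at most $(2d)^{j+1} \leq 2^{j+1} d \, \delta^{-j}$ path components. It contains at most $d$ affine subspaces of dimension $j$, since each gives a linear factor of $Q|_A$. By \eqref{null}, almost every $Z(P_\xi)$ contains neither $A$ nor any of these subspaces. For such $\xi$, the set $A \cap Z(P_\xi)$ is either empty or a $j$-dimensional affine subspace on which $Q \not\equiv 0$. Lemma \ref{lem:slice} and the induction hypothesis now give the claim with $c_j = 2^{j+1} + 3^j c_{j-1}$.
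\end{proof}

\noindent \emph{Remarks:}
\begin{enumerate}[1.]
\item For $n = 2$ this recovers the bound $C\sqrt d \log N$ of \cite[Theorem 3.6]{KP}.
\item For $n \geq 3$ it is sharp in $d$ and $N$ together. If $M \geq d$, the set $\om = U_M^{n-1} \times U_d$ lies on $d$ hyperplanes, and \cite[Theorem 3.3]{KP} gives the matching lower bound $c\,(dM^{n-2})^{1/2}$.
\end{enumerate}

\end{document}
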